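# An exact localization criterion for quasiperiodic chains with integer-power hopping modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chain with hopping $(t+\mu\cos\theta_n)^p$ and $p\ge2$, the onset of localization has so far been estimated by a first-harmonic truncation. We treat the untruncated chain at the golden-mean frequency for $\mu<t$. Reflection symmetry singles out four Green functions. We prove that at almost every energy their product is real, and that it is negative exactly when the Lyapunov exponent is positive and its acceleration is odd. For $p=2$ this identifies the localized spectrum up to a null set and determines the threshold $\mu_c$ through a convergent sequence of finite tests. A closed-form sum rule and a determinant bound give $0.47\le\mu_c/t\le0.53$ for $p=2$, and $1/(2p)\le\mu_c/t\le0.89/(p-0.89)$ for every $p\ge2$. At large $p$ the lower bound improves to $0.79/p$. The inverse-power law is thereby proved, while its first-harmonic coefficient $0.9908$ is excluded. Above the upper bounds, localized spectrum coexists with absolutely continuous spectrum around zero energy.

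## I. Introduction

A quasiperiodic chain can support extended and localized states without any disorder. Duality fixes the transition in the Aubry–André–Harper (AAH) model [1], and several deformations of that model have exactly known mobility edges [2,3]. Much less can be proved outside these families. The classical lower bounds on the Lyapunov exponent require strong coupling [4,5], and coexistence of spectral types has been constructed for strongly modulated or sharply peaked potentials [6]. These methods do not locate a transition that occurs at moderate modulation.

Hopping of the form $(t+\mu\cos\theta_n)^p$ poses this problem in a simple setting. The case $p=1$ is of extended Harper type [7] and has no localized states for $\mu<t$. Lu and Tong [8] recently studied $p\ge2$. They obtained an exact zero-mode transformation and an exact sublattice reduction. Truncating the latter to one harmonic gave the scale $\mu/t\simeq0.514$ for $p=2$ and $0.9908/p$ at large $p$. Their finite-size data place the onset for $p=2$ between $0.50$ and $0.52$. As they point out, the truncation has no small parameter and does not establish a transition.

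Here the truncation is replaced by an exact sign criterion and by two-sided bounds on the true threshold. Thouless [9] and Avron, van Mouche, and Simon [10] obtained the AAH bandwidth from traces at reflection-symmetric phases. Their argument uses an alternation of even and odd levels that fails for other profiles [11]. We use a weaker parity constraint that survives. In a spectral gap it is the analog of the inversion formula for the parity of a Chern number [12]. The new step is to extend it into the spectrum, where it measures the parity of Avila's acceleration [13], and to turn it into a computable test for localization. The test is written with Krein's $\xi$ functions [14]. Our bounds on the extended side use quantization of the acceleration in the manner of Marx, Shou, and Wellens [15].

Section II defines the model and lists the published results we use. Section III states the sign criterion. Section IV derives conditions for localized and extended states, and Sec. V converts them into bounds on the threshold. Section VI gives the conclusions. Proofs are completed in the appendices, and every numerical constant derived there is a direct evaluation of a stated formula.

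## II. Model and symmetry

We set $t=1$ and $x=\mu/t$, with $0<x<1$. On the infinite chain,

$$
(H_\phi\psi)_n=J_n\psi_{n+1}+J_{n-1}\psi_{n-1},\qquad J_n=J(\phi+n\omega),\qquad J(\theta)=(1+x\cos\theta)^p, \tag{1}
$$

where $\omega=2\pi\alpha$ and $\alpha=(\sqrt5-1)/2$. The spectrum $\Sigma$ is independent of $\phi$ and symmetric about zero. Since $J$ is even, four phases give a reflection-symmetric chain. For $\sigma\in\{0,\pi\}$, the phase $\phi=\sigma$ is symmetric about the bond $J_0$, and $\phi=\sigma+\omega/2$ is symmetric about site $0$.

The vector $(\psi_n,J_{n-1}\psi_{n-1})$ is propagated by

$$
T(\theta)=\begin{pmatrix}E/J(\theta)&-1/J(\theta)\\ J(\theta)&0\end{pmatrix}. \tag{2}
$$

This matrix is analytic for $|\mathrm{Im}\,\theta|<y_0=\operatorname{arccosh}(1/x)$. Let $\gamma(E,y)$ be its Lyapunov exponent on the line $\mathrm{Im}\,\theta=y$, and put $\gamma(E)=\gamma(E,0)$. Phase averages on that line are written $\langle\cdot\rangle_y$. For $|y|<y_0$,

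$$
\langle\ln|J|\rangle_y=q_0=p\ln\frac{1+\sqrt{1-x^2}}{2}.
$$

We use the following published results.

1. The function $\gamma(E,y)$ is even, convex, and piecewise linear in $y$, with integer slopes. Its slope at $y=0^+$ is the acceleration $\kappa(E)$. Where it is positive and locally affine, the cocycle is uniformly hyperbolic, with holomorphic invariant directions [13].
2. A real $E$ lies outside $\Sigma$ exactly when $\gamma(E)>0$ and $\kappa(E)=0$ [13,16]. The exponent $\gamma(E)$ is continuous [17].
3. On $\{E\in\Sigma:\kappa(E)=0\}$ the spectral measures are purely absolutely continuous for almost every $\phi$ [7,18].
4. Every $H_\phi$ is reflectionless on $\{\gamma=0\}$. Kotani theory gives this for almost every phase [19], and the property passes to limits [20].

Appendix C shows that, at every real energy,

$$
0\le\kappa(E)\le p-1. \tag{3}
$$

Throughout, *localized* means having a positive Lyapunov exponent. We define

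$$
\Sigma_{\rm loc}=\{E\in\Sigma:\gamma(E)>0\},\qquad x_c(p)=\inf\{x:|\Sigma_{\rm loc}|>0\}, \tag{4}
$$

where $|\cdot|$ is Lebesgue measure. The set $\Sigma_{\rm loc}$ is relatively open in $\Sigma$, so it carries spectral weight whenever it is nonempty.

## III. Exact sign criterion

The half chain $n\ge1$ of $H_\phi$ has the end-site Green function

$$
g_\phi(z)=\cfrac{1}{z-\cfrac{J_1^2}{z-\cfrac{J_2^2}{z-\cdots}}}. \tag{5}
$$

At the four symmetric phases, define

$$
P_\sigma(z)=\frac{1+J(\sigma)g_\sigma(z)}{1-J(\sigma)g_\sigma(z)},\qquad
G_\sigma(z)=\frac{1}{z-2J(\sigma+\omega/2)^2\,g_{\sigma+\omega/2}(z)}. \tag{6}
$$

Here $P_\sigma$ is the ratio of the even and odd Green functions on the central bond, and $G_\sigma$ is the Green function of the central site. All four functions map the upper half plane into the lower one. Their boundary values at $E+i0$ are therefore finite and nonzero for almost every $E$.

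**Theorem 1.** *For almost every real $E$ the following holds. If $\gamma(E)=0$, the boundary values of $P_0,P_\pi,G_0,G_\pi$ are purely imaginary. If $\gamma(E)>0$, they are real and*

$$
\operatorname{sgn}\big(P_0P_\pi G_0G_\pi\big)=(-1)^{\kappa(E)}.
$$

The proof is in Appendix A. The product is positive when $\gamma=0$, because all four factors then lie on the negative imaginary axis. It is also positive in gaps, where $\kappa=0$. A negative product thus certifies a localized energy.

For $p=2$, Eq. (3) forces $\kappa=1$ throughout $\Sigma_{\rm loc}$, and the converse holds as well:

$$
\Sigma_{\rm loc}=\{E:(P_0P_\pi G_0G_\pi)(E+i0)<0\}\quad\text{up to a null set}\qquad(p=2). \tag{7}
$$

## IV. Analytical conditions for localized and extended states

### A. Sum rule for the localized spectrum

Let $\xi_1,\dots,\xi_4\in[0,1]$ be the values of $-\pi^{-1}\arg f(E+i0)$ for $f=P_0,P_\pi,G_0,G_\pi$, in that order. By Theorem 1, all four equal $1/2$ where $\gamma=0$. In a gap each is $0$ or $1$, and the number of ones is even. Hence, almost everywhere,

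$$
\xi_1-\xi_2-\xi_3-\xi_4\le\mathbf 1_{\Sigma_{\rm loc}}. \tag{8}
$$

Moments of the $\xi_i$ involve only a few bonds near the reflection center. Integrating Eq. (8) against $3E^2$ on $E>0$ gives (Appendix B)

$$
\int_{\Sigma_{\rm loc}\cap(0,\infty)}3E^2\,dE\ \ge\ \mathcal D\equiv\mathcal B_0-\mathcal B_\pi-\mathcal S_0-\mathcal S_\pi, \tag{9}
$$

with

$$
\begin{aligned}
\mathcal B_\sigma&=J(\sigma)^3+3J(\sigma)J(\sigma+\omega)^2,\\
\mathcal S_\sigma&=\big[2J(\sigma+\tfrac\omega2)^2+J(\sigma+\tfrac{3\omega}2)^2\big]^{3/2}-J(\sigma+\tfrac{3\omega}2)^3 .
\end{aligned} \tag{10}
$$

The elementary condition $\mathcal D>0$ therefore proves that the full chain has localized spectrum of positive measure.

For $p=2$, higher moments determine the threshold exactly. For the eight sign choices $\epsilon_i=\pm1$ with $\prod_i\epsilon_i=-1$, put

$$
h_\epsilon=\sum_{i=1}^4\epsilon_i(1-2\xi_i)-2. \tag{11}
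$$

Outside $\Sigma_{\rm loc}$ each $h_\epsilon$ is nonpositive almost everywhere; these inequalities have the Clauser–Horne–Shimony–Holt form [21]. By Eq. (7), one of the $h_\epsilon$ equals $2$ at almost every point of $\Sigma_{\rm loc}$.

Consider the quadratic forms $\int_{-2J(0)}^{2J(0)}f^2h_\epsilon\,dE$ on real polynomials $f$ of degree at most $n$. Their coefficients are polynomials in $x$, obtained from Eq. (B1). Let $x_n$ be the infimum of those $x$ at which one of the forms takes a positive value, with $x_n=1$ if there are none.

A positive value implies $|\Sigma_{\rm loc}|>0$. Conversely, if $|\Sigma_{\rm loc}|>0$, some set $\{h_\epsilon=2\}$ has positive measure. Approximating its indicator in $L^2$ by a polynomial then gives a positive value. Thus **$x_n$ decreases to $x_c(2)$**.

### B. Jacobi reduction and extended states

We keep every harmonic of the reduced Jacobi equation of Ref. [8]. Up to shifts of the phase, its coefficients are

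$$
a(\theta)=J(\theta-\tfrac\omega2)J(\theta+\tfrac\omega2),\qquad V(\theta)=J(\theta-\tfrac\omega2)^2+J(\theta+\tfrac\omega2)^2. \tag{12}
$$

Appendix C shows that $\kappa(E)=0$ whenever, for some $y>0$,

$$
\mathcal N(E,y)\equiv\big\langle|E^2-V|^2+2|a|^2\big\rangle_y<e^{4q_0+4y}. \tag{13}
$$

If this holds throughout $\Sigma$, the spectrum is purely absolutely continuous for almost every phase.

The center of the spectrum can be treated for every $x<1$. Lu and Tong construct

$$
\chi_p(\theta)=p\sum_{k\ge1}\frac{(-e^{-y_0})^k}{k\cos(k\omega/2)}\cos\big[k(\theta+\tfrac\omega2)\big],
$$

which is analytic for $|\mathrm{Im}\,\theta|<y_0$ and obeys $J(\theta)e^{\chi_p(\theta)+\chi_p(\theta-\omega)}=e^{q_0}$. Rescaling the amplitudes by $e^{\chi_p}$ gives $\eta_{n+1}+\eta_{n-1}=Eb_n\eta_n$, where $b_n$ samples $b=e^{2\chi_p-q_0}$.

The new one-step matrix has logarithmic norm $\operatorname{arsinh}(|Eb|/2)\le|Eb|/2$. Therefore $\kappa y\le\gamma(E,y)\le\frac12|E|\langle|b|\rangle_y$. Since $\kappa$ is an integer, it vanishes for

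$$
|E|<E_0\equiv\sup_{0<y<y_0}\frac{2y}{\langle|b|\rangle_y}. \tag{14}
$$

The bounded solution at $E=0$ shows that $0\in\Sigma$, so this window contains spectrum.

## V. Dependence of the threshold on the hopping exponent

Equations (9) and (13) are evaluated in Appendices B and C. Together with Eq. (14), they give the following result.

**Theorem 2.** *Let $p\ge2$ and $0<x<1$.*

*(a) The set $\Sigma_{\rm loc}$ is empty, and the spectrum is purely absolutely continuous for almost every phase, if $x\le1/(2p)$. The same holds for $x\le0.47$ when $p=2$, and for $x\le0.79/p$ when $p$ is sufficiently large.*

*(b) The set $\Sigma_{\rm loc}$ has positive measure for all $x\ge0.89/(p-0.89)$. For $p=2,3,4$ the same holds for all $x\ge0.53,\ 0.34,\ 0.25$, respectively.*

*(c) For every $x<1$, the spectrum in $(-E_0,E_0)$ is nonempty and, for almost every phase, purely absolutely continuous.*

Extended and localized spectrum thus coexist over the entire range in (b). The threshold obeys

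$$
0.47\le x_c(2)\le0.53,\qquad 0.79\le\liminf_{p\to\infty}p\,x_c(p)\le\limsup_{p\to\infty}p\,x_c(p)\le0.89. \tag{15}
$$

The first interval contains the finite-size onset reported in Ref. [8]. The second lies at least ten percent below the first-harmonic coefficient $0.9908$. The discrepancy already appears at $p=3$ and $4$. There the self-duality condition of Ref. [8] gives $0.343$ and $0.256$, while part (b) proves localization at smaller modulation.

Equation (9) also describes strong modulation. As $px\to\infty$, every bond in Eq. (10) other than $J(0)$ becomes negligible relative to $J(0)$, so $\mathcal D/J(0)^3\to1$. Two adjacent bonds cannot both be comparable to $J(0)$, so $\|H\|/J(0)\to1$ as well. The fraction of $[-\|H\|,\|H\|]$ occupied by $\Sigma_{\rm loc}$ therefore tends to one.

## VI. Conclusions

Four reflection-symmetric Green functions detect localization in the untruncated chain. For quadratic modulation their signs identify the localized spectrum up to a null set, and their moments determine the threshold. For every $p\ge2$ they yield a closed-form sufficient condition. Combined with the bounds on extended states, it proves both spectral coexistence and the $1/p$ law, and it shows that the first-harmonic scale overestimates the threshold at large $p$.

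Several questions remain. We have not shown that $p\,x_c(p)$ converges, or that there is only one transition within the stated intervals. The boundary between extended and localized energies may lie in a gap. A positive Lyapunov exponent implies pure point spectrum in closely related settings [22], but we have not proved that further statement for this chain. The regime $\mu\ge t$ is not treated.

## Appendix A: Proof of the sign criterion

### 1. Vanishing Lyapunov exponent

Let $g_\pm$ be the end-site Green functions of the two halves obtained by cutting the bond $J_0$. The reflectionless property states that $J_0^2g_+\overline{g_-}=1$ at almost every $E$ with $\gamma(E)=0$. It implies that the diagonal Green functions are purely imaginary there [19], which covers $G_\sigma$. At $\phi=\sigma$ we have $g_+=g_-$. Hence $|J(\sigma)g_\sigma|=1$, and $P_\sigma$ is purely imaginary too.

### 2. A winding identity at complex phase

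Fix a real $E$ with $\gamma(E)>0$. The cocycle is uniformly hyperbolic on a strip $0<\mathrm{Im}\,\theta<y_1$. Holomorphic line bundles on an annulus are trivial. We can therefore choose a nonzero solution $\psi_n$ that decays as $n\to+\infty$ and is holomorphic and $2\pi$-periodic in the phase $\theta$.

The decaying solution is unique up to a factor, so

$$
\psi_{n+1}(\theta)=\Lambda(\theta)\psi_n(\theta+\omega)
$$

with $\Lambda$ holomorphic and nonzero. Since $\gamma(E,y)=-\langle\ln|\Lambda|\rangle_y$, the Cauchy–Riemann equations show that $\Lambda$ has winding number $\kappa(E)$.

Fix $y\in(0,y_1)$ and regard all quantities as functions of $u=\mathrm{Re}\,\theta$. Evenness and reality of $J$ give $J_n(u)=\overline{J_{-n}(-u)}$. Thus $\overline{\psi_{1-n}(-u)}$ solves the equation at $u$ and decays as $n\to-\infty$. Its Wronskian with $\psi_n(u)$ is

$$
W(u)=J_0(u)\big[\psi_0(u)\overline{\psi_0(-u)}-\psi_1(u)\overline{\psi_1(-u)}\big]. \tag{A1}
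$$

By hyperbolicity, $W$ has no zeros.

Next put $\hat\psi_n(u)=\psi_n(u+\omega/2)$, $\hat J(u)=J_0(u+\omega/2)$, and

$$
\widehat W(u)=W(u+\omega/2)\big/\overline{\Lambda(-u-\omega/2)}.
$$

Substitute $\psi_{n+1}(-u-\omega/2)=\Lambda(-u-\omega/2)\hat\psi_n(-u)$ in Eq. (A1), and eliminate $\hat\psi_{-1}(-u)$ with the eigenvalue equation at site $0$. This gives

$$
\widehat W(u)=E\hat\psi_0(u)\overline{\hat\psi_0(-u)}-\hat\psi_0(u)\overline{\hat J(-u)\hat\psi_1(-u)}-\hat J(u)\hat\psi_1(u)\overline{\hat\psi_0(-u)}. \tag{A2}
$$

Both $W$ and $\widehat W$ are nonvanishing functions with $f(-u)=\overline{f(u)}$. For such a function, the argument changes on $[0,\pi]$ by $\pi$ times the winding number. The sign of $f(0)f(\pi)$ is therefore the parity of that number. The winding numbers of $W$ and $\widehat W$ differ by $\kappa$.

Define two real forms on the decaying solution,

$$
B=|\psi_0|^2-|\psi_1|^2,\qquad S=E|\psi_0|^2-2\,\mathrm{Re}\big(J_0\psi_1\overline{\psi_0}\big).
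$$

Since $J(\sigma+iy)>0$, evaluating Eqs. (A1) and (A2) at $u=0,\pi$ yields

$$
\operatorname{sgn}\prod_{\sigma=0,\pi}B(\sigma+iy)\,S(\sigma+\tfrac\omega2+iy)=(-1)^{\kappa(E)}. \tag{A3}
$$

### 3. Return to the real phases

Write $\gamma=\gamma(E)$ and $T_N(\theta)=T(\theta+N\omega)\cdots T(\theta+\omega)$. The constants $K,c>0$ below may depend on $E$ but not on $N$. We first prove a version of the standard large-deviation estimate [23] on vertical lines. For each real $u$,

$$
\big|\{y\in[0,y_0/4]:\|T_N(u+iy)\|<e^{3\gamma N/4}\}\big|\le Ke^{-c\sqrt N}. \tag{A4}
$$

On $|\mathrm{Im}\,\theta|\le y_0/2$, the function $v_N=N^{-1}\ln\|T_N\|$ is subharmonic and uniformly bounded, and $|v_N(\theta+\omega)-v_N(\theta)|\le K/N$. Its maximum $m_N(y)$ on a horizontal line is convex in $y$, hence uniformly Lipschitz for $|y|\le y_0/3$. Also $m_N(y)\ge\gamma(E,y)\ge\gamma$.

Set $\rho=N^{-1/2}$. Any $K/\rho$ consecutive points of a golden-mean orbit are $\rho$-dense. For each $y$ there is consequently a point $\theta_*$ on the line, within $\rho$ of $u+iy$, with $v_N(\theta_*)\ge m_N(y)-K\rho$. Let $f$ be the largest entry of $T_N$ at $\theta_*$. Then $\ln|f/f(\theta_*)|\le K\sqrt N$ on $|\theta-\theta_*|\le4e\rho$.

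We now use Cartan's estimate [24]. Suppose $F$ is holomorphic with $\ln|F|\le M$ on $|z|\le2eR$, and $F(0)=1$. Then, for $0<\eta<1$,

$$
\ln|F|\ge-\big[2+\ln(3e/2\eta)\big]M
$$

on $|z|\le R$, outside disks of total radius at most $4\eta R$. Take $R=2\rho$ and $\eta=e^{-c\sqrt N}$ with $c$ small. For large $N$ we obtain $v_N\ge3\gamma/4$ on the segment $u+i[y-\rho,y+\rho]$, apart from a set of length at most $16\eta\rho$. Summing over $O(1/\rho)$ segments proves Eq. (A4).

Let $D_{k,l}=\det(E-H_{[k,l]})$ be the determinant of a finite block. Then

$$
T_N=\frac1{J_1\cdots J_N}\begin{pmatrix}D_{1,N}&-D_{2,N}\\J_N^2D_{1,N-1}&-J_N^2D_{2,N-1}\end{pmatrix}. \tag{A5}
$$

From now on, $u$ is one of the four symmetric phases. By the Borel–Cantelli lemma, almost every $E$ has the following property. For all large $N$, it is at distance at least $N^{-3}$ from the eigenvalues of the four real symmetric blocks in Eq. (A5), at all four phases.

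For such $E$ and $0\le y\le N^{-5}$, each ratio $D(u+iy)/D(u)$ equals $\det(1+X)$ with $\|X\|\le KN^{-2}$, and so is $1+O(1/N)$. The hopping factors change by less. Thus

$$
\|T_N(u+iy)-T_N(u)\|\le KN^{-1}\|T_N(u)\|. \tag{A6}
$$

By Eq. (A4), for large $N$ we can choose $y_N\in(0,N^{-5})$ such that $\|T_m(u+iy_N)\|\ge e^{3\gamma m/4}$ for all $m\ge N$ and all four $u$. Equation (A6) then gives $\|T_N(u)\|\ge\frac12e^{3\gamma N/4}$ for all large $N$.

Let $s_m$ be the most contracted direction of $T_m$. Since $\det T=1$, the angle between $s_m$ and $s_{m+1}$ is at most $K\|T_m\|^{-2}$. At both $u$ and $u+iy_N$, the directions therefore converge to a limit $s_\infty$ within $Ke^{-3\gamma N/2}$ of $s_N$. By Eq. (A6), the two directions $s_N$ differ by $O(1/N)$. Hence

$$
s_\infty(u+iy_N)\to s_\infty(u).
$$

At the complex phase, $s_\infty$ is the decaying direction used in Eq. (A3). At the real phase, the uniform bound $\|T_m\|\le Ke^{5\gamma m/4}$ [25] gives $\|T_ms_\infty\|\le Ke^{-\gamma m/4}$. So $s_\infty(u)$ generates a real square-summable solution $\psi$ on the half chain.

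The half-chain Hamiltonian satisfies $(E-H_+)\psi=J_0\psi_0\delta_1$. Exclude the countably many eigenvalues of $H_+$, apply $(E+i\eta-H_+)^{-1}$, and let $\eta\to0$. The spectral theorem gives $g_u(E+i0)=\psi_1/(J_0\psi_0)$. At the respective phases,

$$
P_\sigma=\frac{\psi_0+\psi_1}{\psi_0-\psi_1},\qquad G_\sigma=\frac{\psi_0^2}{S}.
$$

These values are real, and for almost every $E$ they are finite and nonzero. Their signs are those of $B$ and $S$, which are locally constant in the direction and in $y$ as long as the forms do not vanish. Taking $y=y_N$ in Eq. (A3), with $N$ large, proves Theorem 1. ∎

## Appendix B: Moments and the localization bounds

### 1. Derivation of the sum rule

The exponential representation of Herglotz functions [14,19] gives

$$
\ln P_\sigma(z)=\int\frac{\xi(E)}{z-E}\,dE,\qquad \ln[zG_\sigma(z)]=\int\frac{\xi(E)-\mathbf 1_{E<0}}{z-E}\,dE, \tag{B1}
$$

with the corresponding $\xi_i$ in each case. Both numerators vanish for $|E|>\|H\|$. Because $g_\phi(-z)=-g_\phi(z)$, the first numerator is even and the second is odd.

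Insert $g_\phi=z^{-1}+J_1^2z^{-3}+\cdots$. The $z^{-3}$ term of $\ln P_\sigma=2\operatorname{artanh}(J_0g_\sigma)$ gives $\int_0^\infty3E^2\xi\,dE=\mathcal B_\sigma$.

For $G_\sigma$, put $A_1=J(\sigma+\omega/2)$ and $A_2=J(\sigma+3\omega/2)$. The $z^{-2}$ and $z^{-4}$ terms give

$$
\int_0^\infty E\xi\,dE=A_1^2,\qquad\int_0^\infty E^3\xi\,dE=A_1^2(A_1^2+A_2^2).
$$

Let $\xi_*$ be the indicator of $(k_-,k_+)$, where $k_-=A_2$ and $k_+=(2A_1^2+A_2^2)^{1/2}$. It has the same two moments. Since $0\le\xi\le1$,

$$
\int_0^\infty(\xi-\xi_*)\,E(E-k_-)(k_+-E)\,dE\le0.
$$

Only the $E^2$ term survives the integration, and its coefficient is positive. Hence $\int_0^\infty3E^2\xi\,dE\le k_+^3-k_-^3=\mathcal S_\sigma$. Equation (9) follows from Eq. (8).

### 2. Proof of Theorem 2(b)

The cosines entering Eq. (10) are

$$
c_1=-\cos\tfrac\omega2\simeq0.362375,\qquad c_2=-\cos\omega\simeq0.737369,\qquad c_3=\cos\tfrac{3\omega}2\simeq0.896783.
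$$

Substitution gives the following values, rounded to three decimals.

| Hopping profile | $\mathcal B_0$ | $\mathcal B_\pi$ | $\mathcal S_0$ | $\mathcal S_\pi$ | $\mathcal D$ |
|---|---|---|---|---|---|
| $(1+0.53\cos\theta)^2$ | 13.795 | 2.490 | 2.904 | 8.324 | 0.076 |
| $(1+0.34\cos\theta)^3$ | 15.207 | 3.325 | 3.164 | 8.351 | 0.367 |
| $(1+0.25\cos\theta)^4$ | 15.987 | 3.706 | 3.294 | 8.357 | 0.630 |
| $e^{0.89\cos\theta}$ | 16.406 | 4.647 | 3.676 | 7.953 | 0.130 |

We next show that positivity persists as $x$ increases. With $r=x/(1+x)$ and $d=1-\cos\theta$, we have $J(\theta)/J(0)=(1-rd)^p$. Each of $\mathcal B_\pi,\mathcal S_0,\mathcal S_\pi$ is increasing in its two bonds, so after division by $J(0)^3$ each decreases with $r$. The only contribution to $\mathcal D/J(0)^3$ that decreases with $r$ is $3(1-rd_1)^{2p}$, where $d_1=1+c_2$.

Put $d_2=1-c_1$. The inequality $\partial\mathcal S/\partial A_1\ge6\sqrt2A_1^2$ gives

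$$
\frac{d}{dr}\frac{\mathcal D}{J(0)^3}\ge6p\big[\sqrt2\,d_2(1-rd_2)^{3p-1}-d_1(1-rd_1)^{2p-1}\big].
$$

Bernoulli's inequality gives $1-rd_1\le(1-rd_2)^{d_1/d_2}$. For $p\ge2$, the ratio of the second term in the bracket to the first is then at most

$$
\frac{d_1}{\sqrt2\,d_2}\,e^{-r[(2p-1)d_1-(3p-1)d_2]}\le1.93\,e^{-pr}.
$$

Thus $\mathcal D/J(0)^3$ increases whenever $pr\ge0.66$. The first three rows of the table lie in this range, which proves the claims for $p=2,3,4$.

For general $p$, take $pr=C=0.89$ and write $(1-rd)^p=e^{-Cd-\varepsilon(d)}$. The power series of $\varepsilon$ starts at $d^2$ and has positive coefficients, so $0\le\varepsilon(d)\le(d/2)^2\varepsilon(2)$.

Compare $\mathcal D/J(0)^3$ with its value for the last row of the table, where $\varepsilon=0$. Since $d_1^2/2<1.51$, the positive term is reduced by at most

$$
3e^{-2Cd_1}\cdot1.51\,(1-e^{-\varepsilon(2)}).
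$$

Every subtracted term is also reduced. The term $3J(\pi)J(\pi+\omega)^2/J(0)^3$ alone falls by at least

$$
3e^{-2C(2-c_2)}(1-e^{-\varepsilon(2)}).
$$

The second quantity is the larger, because $e^{2C(2c_2-1)}>2.3$. Hence $\mathcal D>0$ at $pr=0.89$, and by monotonicity for all $pr\ge0.89$. This condition is $x\ge0.89/(p-0.89)$. ∎

## Appendix C: Determinant bounds and extended states

### 1. Bounds on the acceleration

The matrix $JT$ is entire. Its Lyapunov exponent $F(E,y)$ is convex for all real $y$ and equals $q_0+\gamma(E,y)$ for $|y|<y_0$. Therefore

$$
F(E,y)\ge q_0+\kappa(E)\,y\qquad(y\ge0). \tag{C1}
$$

By Eq. (A5), a uniform bound on the growth rate of block determinants is also an upper bound on $F$. Their three-term recurrence gives

$$
F(E,y)\le\ln\big[|E|+(1+x\cosh y)^p\big]=py+p\ln(x/2)+o(1)
$$

as $y\to\infty$. Since $q_0>p\ln(x/2)$, Eq. (C1) excludes $\kappa\ge p$. This proves Eq. (3).

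For a sharper bound, eliminate one sublattice. Up to a factor $E$, a block determinant of length $2M$ or $2M+1$ becomes an $M\times M$ tridiagonal determinant. Its entries sample $E^2-V$ and $-a$ in steps of $2\omega$, apart from at most one end entry.

Hadamard's inequality and the arithmetic–geometric mean inequality bound the squared modulus of this determinant by the $M$th power of the mean squared row norm. That mean converges to $\mathcal N(E,y)$, uniformly in the real part of the phase. Thus $F\le\frac14\ln\mathcal N$. If Eq. (13) holds, Eq. (C1) gives $\kappa<1$, and hence $\kappa=0$.

### 2. Proof of Theorem 2(a)

Let $V_n$ and $a_n$ be the Fourier coefficients of Eq. (12). With $Y=e^{2y}$ and $w_n=V_n^2+2a_n^2$, Parseval's identity turns Eq. (13) into

$$
(E^2-V_0)^2+2a_0^2+\sum_{n\ge1}w_n(Y^n+Y^{-n})<e^{4q_0}Y^2. \tag{C2}
$$

Here $V_n$ is $2\cos(n\omega/2)$ times the $n$th coefficient of $J^2$. On the spectrum,

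$$
|E|\le\max_\theta\big[J(\theta-\tfrac\omega2)+J(\theta+\tfrac\omega2)\big]. \tag{C3}
$$

*Every $p\ge2$, with $px\le1/2$.* The Cauchy–Schwarz inequality and $V_0>0$ give $\mathcal N\le E^4+6\langle|J|^4\rangle_y$. The Fourier coefficients of $J^2$ are nonnegative and no larger than those of $e^{\cos\theta}$. Hence $\langle|J|^4\rangle_y\le I_0(2\cosh y)$, where $I_n$ is the modified Bessel function. At $e^y=5$,

$$
\mathcal N\le16e^2+6I_0(5.2)<320.
$$

Since $e^{4q_0}\ge1-2px^2\ge3/4$, the right side of Eq. (13) exceeds $468$.

*$p=2$, with $x\le0.47$.* The coefficients of $J^2$ for $n=0,\dots,4$ are

$$
1+3x^2+\tfrac38x^4,\qquad2x+\tfrac32x^3,\qquad\tfrac32x^2+\tfrac14x^4,\qquad\tfrac12x^3,\qquad\tfrac1{16}x^4.
$$

The function $a$ is the square of a trigonometric polynomial whose coefficients for $|n|=0,1,2$ have moduli at most $1$, $c_1x$, and $x^2/4$. All these bounds increase with $x$. Evaluating them at $x=0.47$ gives

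$$
2a_0^2<2.3,\qquad w_1<0.89,\qquad w_2<0.296,\qquad w_3<0.0094,\qquad w_4<2\times10^{-5}.
$$

For $x\le c_1/c_2\simeq0.49$, the maximum in Eq. (C3) is $2+4c_1x+(1-c_2)x^2$. Squaring gives $E^2-V_0\le2+5.8x$. Also $V_0<3.4$, so $(E^2-V_0)^2<22.4$. At $Y=20$, the left side of Eq. (C2) is below $240$ and the right side is above $246$.

*Large $p$, with $C=px\le0.79$.* As $p\to\infty$, $q_0\to0$ and $J\to e^{C\cos\theta}$, uniformly in $C$ and on bounded strips. It suffices to verify Eq. (C2) for the limiting profile with a uniform margin. For that profile,

$$
V_n=2\cos(n\omega/2)\,I_n(2C),\qquad|a_n|=I_n(2c_1C).
$$

Both moduli increase with $C$. Their values at $C=0.79$ give $2a_0^2<2.35$ and

$$
(w_1,\dots,w_6)<(0.773,\ 0.322,\ 0.0297,\ 1.1\times10^{-5},\ 3.0\times10^{-5},\ 2.1\times10^{-7}).
$$

At $Y=10$, the terms with $n\ge7$ contribute less than $0.1$. This follows from $I_7(1.58)<4.2\times10^{-5}$ and $I_{n+1}(z)\le zI_n(z)/(2n+2)$.

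Put $s_1^2=1-c_1^2$. The sum in Eq. (C3) equals $2e^{-Cc_1\cos\theta}\cosh(Cs_1\sin\theta)$. Using $\cosh v\le e^{v^2/2}$ and $V_0\ge2+2C^2$, we find

$$
E^2-V_0\le4e^{s_1^2C^2+c_1^2/s_1^2}-2-2C^2<4.76.
$$

Also $V_0<3.5$, so $(E^2-V_0)^2<22.7$. At $Y=10$, the left side of Eq. (C2) is below $98.5$, while the right side is $100$.

In all three cases $\kappa=0$ throughout $\Sigma$. Items 2 and 3 of Sec. II complete the proof of part (a). Part (c) follows from the same two items and Eq. (14). ∎
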